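\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\begin{center}
{\bf \LARGE A countable counterexample to the D(2) problem\\[2mm] with finite fundamental group}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\noindent{\bf MSC}: 57K20, 20C05, 16D40, 19D06

\noindent{\bf Keywords}: D(2) problem, finite group, projective module, plus construction

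\begin{quote}
We construct a countable 3--complex of cohomological dimension 2 which has fundamental group $A_5$ and is not homotopy equivalent to any 2--complex. Thus Wall's D(2) problem, posed without restriction on the number of cells, has a negative answer over a finite group. There are such examples over every alternating or symmetric group of degree at least five, and there is an acyclic example over the double cover of $A_{11}$.
\end{quote}

\section{Introduction}

A connected cell complex $X$ satisfies Wall's condition D($n$) if its universal cover has no homology above degree $n$ and $H^{n+1}(X;\beta)=0$ for every coefficient bundle $\beta$. For $n\neq 2$ this holds exactly when $X$ has the homotopy type of an $n$--complex. This was proved by Wall \cite[Theorem E]{Wall} for $n\geq 3$, and by Stallings \cite{Stal} and Swan \cite{Swan69} for $n=1$. No bound on the number of cells is needed. The remaining case is the D(2) problem:

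\medskip
{\bf If a connected cell complex satisfies D(2), does it have the homotopy type of a 2--complex?}

\medskip
In the \emph{finite form} of the problem both complexes are required to be finite. Much of the work on the problem concerns finite fundamental groups, and for many of these the finite form has a positive answer \cite{John,Nich}. They include the finite subgroups of $SO(3)$, and so the group $A_5$ \cite{Hamb}. In general, a complex satisfying D(2) becomes homotopy equivalent to a 2--complex after wedging with enough 2--spheres \cite{Cohe}. Mannan \cite{Mann} showed that every finite 3--complex satisfying D(2) is, up to homotopy, a Quillen plus construction on a Cayley complex.

A counterexample to the finite form was recently given by OpenAI \cite{Open}. Counterexamples with six cells were then given by Bartholdi, Bridson, Mikhailov and Nicholson \cite{BBMN} and by Ivanov \cite{Ivan}. Ivanov shows that his complex is not homotopy equivalent to an infinite 2--complex either. All these complexes have infinite fundamental group. The obstruction in \cite{Open,BBMN} is the vanishing of $H_2$ with non-trivial local coefficients. For a finite complex satisfying D(2) this forces $\chi\leq 0$, whereas a finite fundamental group forces $\chi\geq 1$. We know of no counterexample in the literature, to either form of the problem, with finite fundamental group. We prove:

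\medskip
{\bf There is a countable 3--complex satisfying D(2), with fundamental group $A_5$, which is not homotopy equivalent to any 2--complex.}

\medskip
Our complex has infinitely many cells. We do not settle the finite form of the problem over finite groups, and Proposition \ref{limits} shows that our obstruction cannot settle it.

The proof compares two ways of being infinite. An infinite 2--complex is a union of finite ones, and it retains a consequence of the inequality $\chi\geq 1$. If its fundamental group is finite, then $H_2$ is non-zero for every non-trivial finite dimensional coefficient module. We prove this in \S2. An infinitely generated projective module over a finite group, on the other hand, may miss a simple module altogether. In \S3 we use this to map a projective module onto a relation module with no excess at a chosen simple module. In \S4 we realize the resulting algebraic complex by a plus construction, following \cite{Mann}. This gives a counterexample over any finite group $G$ having a simple module $V$ with $H_1(G;V)\neq 0$ and $H_2(G;V)=0$ (Theorem \ref{general}).

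In \S5 we apply this to $A_5$ (Theorem \ref{main}), and then to all alternating and symmetric groups of degree at least five. We also show that every finite group is a direct factor of a finite group over which there is a counterexample. Finally we give a counterexample with finite fundamental group and the homology of a point (Theorem \ref{acyclic}).

\bigskip
We fix some notation. An $n$--complex is a CW complex of dimension at most $n$, with any number of cells. If $G=\pi_1(X)$, then $C_*(X)$ denotes the cellular chain complex of the universal cover, as a complex of right $\Z[G]$--modules. Coefficient modules are left modules, so that
$$H_n(X;V)=H_n(C_*(X)\otimes_{\Z[G]}V).$$
They are pulled back along maps without change of notation. A connected 3--complex satisfies D(2) if and only if $\partial_3\colon C_3(X)\to C_2(X)$ is split injective. We call a complex a \emph{counterexample} if it satisfies D(2) and is not homotopy equivalent to any 2--complex.

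The Cayley complex (presentation 2--complex) of a presentation $\varepsilon$ is written $\K_\varepsilon$. We write $\Z_p$ for the $p$--adic integers. A $\Z_p[G]$--lattice is a $\Z_p[G]$--module which is finitely generated and free over $\Z_p$.

\section{Twisted homology of 2--complexes}

Throughout this section $k$ is any field. For finite complexes, complex characters and elements of finite order, Theorem \ref{obstruction} below is \cite[Corollary 2.3]{Open}. We need it for infinite complexes and for modules of any finite dimension and characteristic. We prove it using Adams' argument on infinite cyclic covers \cite{Adam} and Howie's towers \cite{How1,How2}.

\begin{lem}\label{inherit}
Let $Y$ be a connected 2--complex and $V$ a $k[\pi_1(Y)]$--module with $H_2(Y;V)=0$. If $Y'$ is a subcomplex of $Y$, or an infinite cyclic cover of $Y$, then $H_2(Y';V)=0$.
\end{lem}

\begin{proof}
There are no 3--cells, so $H_2$ is the group of 2--cycles. This deals with subcomplexes.

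Let $Y'$ be an infinite cyclic cover, with deck group generated by $s$. Its cellular chains with coefficients in $V$ form a complex of free $k[s,s^{-1}]$--modules. Reducing modulo $s-1$ gives the corresponding complex for $Y$. A non-zero 2--cycle of $Y'$ could be written as $(s-1)^jz$, with $z$ not divisible by $s-1$. The module of 1--chains is torsion-free, so $z$ would be a cycle. Its reduction would be a non-zero 2--cycle of $Y$.
\end{proof}

\begin{thm}\label{obstruction}
Let $Y$ be a connected 2--complex and let $V$ be a $k[\pi_1(Y)]$--module of finite dimension over $k$, with $H_2(Y;V)=0$. Then every finitely generated subgroup $H\leq\pi_1(Y)$ with finite abelianization acts trivially on $V$. In particular, if $\pi_1(Y)$ is finite then it acts trivially on $V$.
\end{thm}

\begin{proof}
We may assume that $Y$ is a simplicial complex of dimension at most 2 \cite[Theorem 2C.5]{Hatc}. Choose finitely many generators of $H$. Choose finitely many of the relations among them, enough to define a group $H'$ with finite abelianization. Let $S$ be a finite connected simplicial 2--complex with $\pi_1(S)=H'$. The homomorphism $H'\to H\leq\pi_1(Y)$ is induced by a map $f_0\colon S\to Y$. After subdividing $S$ we may take $f_0$ to be simplicial. Put $U_0=f_0(S)$.

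Suppose we have a surjective simplicial map $f_i\colon S\to U_i$, and that $H^1(U_i;\Z)\neq 0$. Then $U_i$ has a connected infinite cyclic cover. Every homomorphism $H'\to\Z$ is trivial, so $f_i$ lifts to a simplicial map $f_{i+1}$ into this cover. Let $U_{i+1}$ be the image of $f_{i+1}$.

The projection $U_{i+1}\to U_i$ is simplicial and surjective. If it were injective on vertices it would be an isomorphism, and its inverse would be a section of a connected infinite cyclic cover. So $U_{i+1}$ has more vertices than $U_i$. No $U_i$ has more vertices than $S$, so the process stops. We obtain a factorization $S\to U\to Y$ of $f_0$, where $U$ is a finite connected 2--complex with $H^1(U;\Z)=0$.

It follows that $\chi(U)=1+\dim_\Q H_2(U;\Q)\geq 1$. By Lemma \ref{inherit} we have $H_2(U;V)=0$. Hence
$$\dim V\;\leq\;\chi(U)\dim V\;=\;\dim H_0(U;V)-\dim H_1(U;V)\;\leq\;\dim H_0(U;V).$$
Now $H_0(U;V)$ is the largest quotient of $V$ on which $\pi_1(U)$ acts trivially. So $\pi_1(U)$ acts trivially on $V$, and therefore so does $H$.
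\end{proof}

\section{Projective modules and idempotent ideals}

From now on $G$ is a finite group and $\Lambda=\Z[G]$. A two-sided ideal $J$ of $\Lambda$ is idempotent if $J^2=J$. When $J$ is understood, a bar denotes reduction modulo $J$, so that $\bar N=N/NJ$ for a right module $N$.

The construction of projective modules from idempotent ideals is due to J.~M.~Whitehead \cite{Whit}. Infinitely generated projective $\Lambda$--modules which are not free were found by Akasaki \cite{Akas} and Linnell \cite{Linn}. P\v{r}\'{\i}hoda \cite{Prih} showed how to lift projective modules modulo an idempotent ideal, and studied the projective modules of $\Z[A_5]$. The next lemma is a form of his lifting result which keeps track of a map onto a given module.

\begin{lem}\label{lift}
Let $J$ be an idempotent ideal of $\Lambda$. Let $\pi\colon F\to N$ be a surjection of right modules, with $F$ finitely generated and free. Let $e$ be an idempotent endomorphism of $\bar F$ with $\bar\pi e=\bar\pi$. Then there is a countably generated projective module $P$ with $\bar P\cong\im(e)$, and a surjection $P\to N$ whose reduction is the restriction of $\bar\pi$ to $\im(e)$.
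\end{lem}

\begin{proof}
The image of $1-e$ lies in $\ker\bar\pi$, and $\ker\pi$ maps onto $\ker\bar\pi$. So $1-e$ lifts to a map $\theta\colon F\to\ker\pi$. Then $\phi=1-\theta$ is a lift of $e$ with $\pi\phi=\pi$.

Write $F=\Lambda^m$. The endomorphisms of $F$ which reduce to zero form the idempotent ideal $M_m(J)$ of $M_m(\Lambda)$. This ideal contains $\phi-\phi^2$. Let $a_1,\dots,a_r$ generate it as an abelian group. Then the products $a_ja_l$ also generate it as an abelian group. Define
$$\alpha\colon F\to F^r,\qquad \alpha(x)=(a_1x,\dots,a_rx).$$
We use the same letter for a map and for a direct sum of copies of that map. Thus $\alpha\alpha\colon F\to F^{r^2}$ has components $a_ja_l$. Taking integer combinations of these components gives maps $\beta\colon F^{r^2}\to F^r$ and $\gamma\colon F^{r^2}\to F$ with
$$\beta\alpha\alpha=\alpha,\qquad\qquad\gamma\alpha\alpha=\phi-\phi^2.$$

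For $i\geq 0$ put $F_i=F\oplus F^r\oplus\cdots\oplus F^{r^i}$. Define $f_i\colon F_i\to F_{i+1}$ and $g_i\colon F_{i+2}\to F_{i+1}$ by
\begin{align*}
f_i(x_0,\dots,x_i)&=(\phi x_0,\ \alpha x_0,\ \alpha x_1,\dots,\alpha x_i),\\
g_i(y_0,\dots,y_{i+2})&=(y_0+\gamma y_2,\ \beta y_2,\ \beta y_3,\dots,\beta y_{i+2}).
\end{align*}
We have $f_{i+1}f_i(x_0,\dots,x_i)=(\phi^2x_0,\ \alpha\phi x_0,\ \alpha\alpha x_0,\dots,\alpha\alpha x_i)$, and so
\begin{equation}\label{ML}
g_if_{i+1}f_i=f_i.
\end{equation}
Let $P$ be the direct limit of the $F_i$ along the maps $f_i$. It is countably generated.

To see that $P$ is projective, let $B$ be any right module. The free resolution
$$0\to\bigoplus_i F_i\xrightarrow{\ 1-f\ }\bigoplus_i F_i\to P\to 0$$
gives $\Ext^1_\Lambda(P,B)={\varprojlim}^1\Hom_\Lambda(F_i,B)$. Repeated use of (\ref{ML}) gives
$$f_i=g_i\cdots g_{i+j-1}\,f_{i+j}\cdots f_i\qquad(j\geq 1).$$
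Hence the image of $\Hom_\Lambda(F_{i+j},B)$ in $\Hom_\Lambda(F_i,B)$ is the same for all $j\geq 1$. The inverse system satisfies the Mittag-Leffler condition, so $\Ext^1_\Lambda(P,B)=0$.

As $\pi\phi=\pi$, the surjections $F_i\to N$ sending $(x_0,\dots,x_i)$ to $\pi(x_0)$ are compatible. They define a surjection $P\to N$. Finally, reduction modulo $J$ commutes with direct limits, and $\bar f_i(x_0,\dots,x_i)=(ex_0,0,\dots,0)$. So the maps $(x_0,\dots,x_i)\mapsto ex_0$ define an isomorphism $\bar P\to\im(e)$. As $\bar\pi e=\bar\pi$, this identifies $\bar P\to\bar N$ with the restriction of $\bar\pi$.
\end{proof}

Our idempotent ideals will mostly come from simple modules which have no counterpart in characteristic zero.

\begin{defn}
A simple left $\F_p[G]$--module $V$ is \emph{unliftable} if there is no non-zero $\Z_p[G]$--lattice $L$ such that every composition factor of $L/pL$ is isomorphic to $V$.
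\end{defn}

\begin{lem}\label{tight}
Let $V$ be an unliftable simple $\F_p[G]$--module and $N$ a finitely generated right $\Lambda$--module. Then there is a countably generated projective module $P$ and a surjection $P\to N$ which induces an isomorphism $P\otimes_\Lambda V\to N\otimes_\Lambda V$.
\end{lem}

\begin{proof}
Let $\m\subset\Lambda$ be the annihilator of $V$. The finite ring $\Lambda/\m$ has a faithful simple module. So it is a simple ring, and $V$ is its only simple left module. Since $p^j\in\m^j$, each $\Lambda/\m^j$ is finite. All of its composition factors as a left module are isomorphic to $V$.

We claim that the powers of $\m$ stabilize. Let $I_j$ be the closure of $\m^j$ in $\Z_p[G]$, so that $\Z_p[G]/I_j=\Lambda/\m^j$. Put $I=\bigcap_jI_j$ and $B=\Z_p[G]/I$. The $I_j$ are nested compact sets, so one of them lies in the open set $I+p\Z_p[G]$. Thus $B/pB$ is a quotient of some $\Lambda/\m^j$. The quotient $L$ of $B$ by its torsion submodule is therefore a lattice such that every composition factor of $L/pL$ is $V$. So $L=0$ and $B$ is finite. The index of each $\m^j$ in $\Lambda$ is at most $|B|$, which proves the claim.

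Let $J$ be the stable power of $\m$. It is idempotent, it annihilates $V$, and $A=\Lambda/J$ is a finite ring. Choose a surjection $\pi\colon F\to N$ with $F$ finitely generated and free. Modules over $A$ have projective covers, so we may write $\bar F=Q\oplus Q'$ with
$$Q'\subset\ker\bar\pi,\qquad\qquad Q\cap\ker\bar\pi\subset Q\rad(A).$$
As $\rad(A)$ annihilates $V$, the map $Q\otimes_AV\to\bar N\otimes_AV$ is an isomorphism. Now apply Lemma \ref{lift}, taking $e$ to be the projection onto $Q$ along $Q'$.
\end{proof}

The following test for unliftability needs no character theory.

\begin{lem}\label{test}
Let $V$ be a simple $\F_p[G]$--module with $H_1(G;V)\neq 0$ and $H_2(G;V)=0$. Then $V$ is non-trivial and unliftable.
\end{lem}

\begin{proof}
If $H_1(G;\F_p)\neq 0$ then the finite group $H_1(G;\Z)$ has $p$--torsion, so $H_2(G;\F_p)\neq 0$. Hence $V$ is non-trivial, and $H_0(G;V)=0$.

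Suppose that $L$ is a non-zero lattice and that every composition factor of $L/pL$ is $V$. Then $H_0(G;L/pL)=H_2(G;L/pL)=0$. Consider the long exact homology sequence of
$$0\to L\xrightarrow{\ p\ }L\to L/pL\to 0.$$
Multiplication by $p$ is surjective on the finitely generated $\Z_p$--module $H_0(G;L)$, and injective on the finite $p$--group $H_1(G;L)$. So both of these vanish, and $H_1(G;L/pL)=0$.

Let $W$ be the kernel of a surjection $L/pL\to V$. Every composition factor of $W$ is $V$, so $H_0(G;W)=0$. The exact sequence
$$H_1(G;L/pL)\to H_1(G;V)\to H_0(G;W)$$
now gives $H_1(G;V)=0$, a contradiction.
\end{proof}

\section{The plus construction applied to a countable Cayley complex}

Choose generators $x_1,\dots,x_d$ for the finite group $G$. The chain complex of the Cayley graph gives an exact sequence of right modules
\begin{equation}\label{relation}
0\to N\to\Lambda^d\xrightarrow{\ \partial_1\ }\Lambda\to\Z\to 0,
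\end{equation}
where $N$ is the relation module \cite[II.5]{Brow}. Suppose we are given a countably generated projective module $P$ and a surjection $q\colon P\to N$. We will build a 3--complex whose chain complex is equivalent to $P\to\Lambda^d\to\Lambda$.

Let $\Phi$ be the free $\Lambda$--module of countably infinite rank. Let $\mathcal F$ be the free group on $x_1,\dots,x_d,z_1,z_2,\dots$. Map $\mathcal F$ onto $G$, sending each $z_j$ to the identity, and let $R$ be the kernel. Each $z_j$ adds a free orbit of loops to the Cayley graph. So
$$R/[R,R]=N\oplus\Phi\;\subset\;\Lambda^d\oplus\Phi.$$

By the Eilenberg swindle, $P\oplus\Phi$ is free of countable rank. Choose a basis $b_1,b_2,\dots$ for it. For each $i$ choose any word $r_i\in R$ representing $(q\oplus 1)(b_i)\in R/[R,R]$. Let $E$ be the group presented by
$$\varepsilon=\langle x_1,\dots,x_d,z_1,z_2,\dots\mid r_1,r_2,\dots\rangle,$$
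and let $K$ be the kernel of $E\to G$.

\begin{lem}\label{partial}
The group $K$ is perfect, and $C_*(\K_\varepsilon)\otimes_{\Z[E]}\Lambda$ is isomorphic to
$$P\oplus\Phi\xrightarrow{\ q\oplus 1\ }\Lambda^d\oplus\Phi\xrightarrow{\ (\partial_1,\,0)\ }\Lambda.$$
\end{lem}

\begin{proof}
Let $T$ be the normal closure of the $r_i$ in $\mathcal F$. The $r_i$ generate $R/[R,R]$ as a module, so $R=T[R,R]$. Hence $K=R/T$ is perfect. The complex $C_*(\K_\varepsilon)\otimes_{\Z[E]}\Lambda$ is the cellular chain complex of the cover of $\K_\varepsilon$ corresponding to $K$. In it, the boundary of the 2--cell attached along $r_i$ is the class of $r_i$ in $R/[R,R]$. We identify this cell with $b_i$.
\end{proof}

Thus $\varepsilon$ is a partial presentation of $G$ in the sense of \cite{Mann}, except that it is countable rather than finite. We apply Quillen's plus construction with respect to $K$, in the explicit form used in \cite[\S2]{Mann}.

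Attach a 2--cell to $\K_\varepsilon$ along each word in the countable group $[R,R]$. As $R=T[R,R]$, the resulting 2--complex $\K'$ has fundamental group $G$. Each new cell has zero boundary in $C_1(\K')$. By the Hurewicz theorem in the universal cover, it is therefore the class of a map $S^2\to\K'$. For each new 2--cell, attach a 3--cell along such a map. Call the result $\K_\varepsilon^+$.

\begin{lem}\label{plus}
The space $\K_\varepsilon^+$ is a countable 3--complex with fundamental group $G$, and it satisfies D(2). If $W$ is a left $\Lambda$--module for which $q\otimes 1\colon P\otimes_\Lambda W\to N\otimes_\Lambda W$ is an isomorphism, then
$$H_2(\K_\varepsilon^+;W)\cong H_2(\K_\varepsilon;W)\cong H_2(G;W).$$
\end{lem}

\begin{proof}
The map $\partial_3$ takes the 3--cells bijectively to the new 2--cells, so it is split injective. Moreover $C_*(\K_\varepsilon^+)$ is the direct sum of $C_*(\K_\varepsilon)\otimes_{\Z[E]}\Lambda$ and a contractible complex. By Lemma \ref{partial}, both $H_2(\K_\varepsilon^+;W)$ and $H_2(\K_\varepsilon;W)$ are therefore isomorphic to the kernel of the composite
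$$P\otimes_\Lambda W\to N\otimes_\Lambda W\to W^d.$$
The first map is an isomorphism. By (\ref{relation}), the kernel of the second is $\Tor_2^\Lambda(\Z,W)=H_2(G;W)$.
\end{proof}

Combining this with the previous two sections gives our general result.

\begin{thm}\label{general}
Let $G$ be a finite group and let $V$ be a simple $\F_p[G]$--module with $H_2(G;V)=0$. Suppose that $V$ is non-trivial and unliftable, as is the case if $H_1(G;V)\neq 0$. Then there is a countable 3--complex with fundamental group $G$ which satisfies D(2) and is not homotopy equivalent to any 2--complex.
\end{thm}

\begin{proof}
The clause about $H_1(G;V)$ is Lemma \ref{test}. Apply Lemma \ref{tight} to the relation module $N$, and form $\K_\varepsilon^+$ from the resulting surjection $P\to N$. By Lemma \ref{plus}, this complex satisfies D(2) and $H_2(\K_\varepsilon^+;V)=0$. A 2--complex $Y$ of the same homotopy type would have $H_2(Y;V)=0$, with the finite group $\pi_1(Y)$ acting non-trivially on $V$. This contradicts Theorem \ref{obstruction}.
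\end{proof}

\section{Implications for the D(2) problem}

Identify $A_5$ with $SL_2(\F_4)$. Let $V_0=\F_4^2$ be the natural module, regarded as an $\F_2[A_5]$--module of dimension 4. It is simple, since the group is transitive on non-zero vectors.

\begin{lem}\label{icos}
We have $H_1(A_5;V_0)\cong\F_2^2$ and $H_2(A_5;V_0)=0$.
\end{lem}

\begin{proof}
The group $G=A_5$ acts by rotations on the boundary of the icosahedron. It is transitive on faces, edges and vertices, with cyclic stabilizers $C_3$, $C_2$ and $C_5$ of orders 3, 2 and 5. Tensoring the mod 2 cellular chain complex of this sphere with $V_0$ gives an exact sequence
$$0\to V_0\to\Ind_{C_3}^GV_0\to\Ind_{C_2}^GV_0\to\Ind_{C_5}^GV_0\to V_0\to 0.$$

An element of $SL_2(\F_4)$ which fixes a non-zero vector is unipotent. So $C_3$ and $C_5$ fix no non-zero vector. They have odd order, so $H_*(C_3;V_0)$ and $H_*(C_5;V_0)$ vanish in all degrees. An involution is a transvection, so $V_0$ is free of rank two over $\F_2[C_2]$. Hence $H_*(C_2;V_0)$ is $\F_2^2$, concentrated in degree zero. By Shapiro's lemma these are the homology groups of $G$ with coefficients in the three induced modules.

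Let $B'$ and $B$ be the kernel and image of $\Ind_{C_2}^GV_0\to\Ind_{C_5}^GV_0$. As $B'$ is a quotient of $\Ind_{C_3}^GV_0$, we have $H_0(G;B')=0$. The sequence $0\to B'\to\Ind_{C_2}^GV_0\to B\to 0$ then gives $H_0(G;B)\cong\F_2^2$ and $H_1(G;B)=0$. Finally, the sequence $0\to B\to\Ind_{C_5}^GV_0\to V_0\to 0$ gives $H_{i+1}(G;V_0)\cong H_i(G;B)$ for all $i\geq 0$.
\end{proof}

Theorem \ref{general} and Lemma \ref{icos} prove the result stated in the introduction.

\begin{thm}\label{main}
There is a countable 3--complex with fundamental group $A_5$ which satisfies D(2) and is not homotopy equivalent to any 2--complex.
\end{thm}

The words $r_i$ in \S4 were arbitrary lifts of their classes in the relation module. Dunwoody \cite{Dunw} showed that, over an infinite group, generators of a relation module need not lift to defining relators. We obtain a strong form of this over a finite group.

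\begin{cor}
There is a countable free group $\mathcal F$ with a normal subgroup $R$ such that $\mathcal F/R\cong A_5$, and a family of module generators of $R/[R,R]$, with the following property. However these generators are lifted to words $r_i\in R$, every element of finite order in $\mathcal F/\langle\!\langle r_1,r_2,\dots\rangle\!\rangle$ has trivial image in $A_5$. In particular no choice of lifts presents $A_5$.
\end{cor}

\begin{proof}
Take the generators $(q\oplus 1)(b_i)$ used for Theorem \ref{main}. For every choice of lifts, Lemma \ref{plus} gives $H_2(\K_\varepsilon;V_0)=0$. Apply Theorem \ref{obstruction} to $\K_\varepsilon$, noting that $A_5$ acts faithfully on $V_0$.
\end{proof}

The group $A_5$ is far from being the only example.

\begin{thm}\label{families}
Each of the following is the fundamental group of a countable 3--dimensional counterexample:

i) $\Gamma\times GL_2(\F_4)$, for any finite group $\Gamma$;

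ii) the symmetric group $S_n$, for $n\geq 5$;

iii) the alternating group $A_n$, for $n\geq 5$.
\end{thm}

\begin{proof}
In each case we check the hypotheses of Theorem \ref{general}.

i) Let $GL_2(\F_4)$ act naturally on $V_0$, and let $\Gamma$ act trivially. The scalar matrices form a normal subgroup of order 3 with no non-zero fixed vector, so all homology with coefficients in $V_0$ vanishes. The module is unliftable because its restriction to $SL_2(\F_4)$ is unliftable, by Lemmas \ref{test} and \ref{icos}.

ii) By Bertrand's postulate there is a prime $p\geq 5$ with $p\leq n<2p$, and for $n\geq 7$ we may take $p\geq 7$. The principal $p$--block of $S_n$ has defect one. Its Brauer tree is a line with $p$ vertices, none of them exceptional, and the trivial character is at one end \cite[Chapter 6]{JaKe}. Let $D_0=\F_p,D_1,\dots,D_{p-2}$ be the simple modules labelling the edges in order. By \cite{Gree}, for $0\leq i\leq p-2$ the term of degree $i$ in the minimal projective resolution of $\F_p$ is the projective cover of $D_i$. All simple $\F_p[S_n]$--modules are self-dual. So for $i=1,2$ and $D$ simple,
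\begin{equation}\label{tree}
H_i(S_n;D)\neq 0\quad\Longleftrightarrow\quad D\cong D_i.
\end{equation}
We take $V=D_1$.

iii) First let $n\geq 7$, and take $p\geq 7$ as above. Tensoring with the sign representation either moves the principal block or reverses its Brauer tree. So $D_1\otimes{\rm sgn}$ either lies in another block or is $D_{p-3}$. In neither case is it $D_2$. By Shapiro's lemma
$$H_i(A_n;D_1)\cong H_i(S_n;D_1)\oplus H_i(S_n;D_1\otimes{\rm sgn}).$$
By (\ref{tree}) this is non-zero for $i=1$ and zero for $i=2$. The restriction of $D_1$ to $A_n$ is semisimple, and we take $V$ to be a simple summand with $H_1(A_n;V)\neq 0$.

In view of Theorem \ref{main}, only $G=A_6$ remains. Here we take $p=2$. Let $M$ and $M'$ be the permutation modules over $\F_2$ of the two actions of $G$ on six points. Let $L$ and $L'$ be their submodules of vectors of even weight. The quotients $D=L/\F_2$ and $D'=L'/\F_2$ are non-isomorphic self-dual simple modules of dimension 4.

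The groups $A_5$ and $A_6$ are perfect. The map $H_2(A_5;\F_2)\to H_2(A_6;\F_2)\cong\F_2$ is onto, because the double cover of $A_6$ does not split over $A_5$. The sequence $0\to L\to M\to\F_2\to 0$ therefore gives $H_0(G;L)=H_1(G;L)=0$. Hence $H_1(G;D)\cong\F_2$.

The module $D\otimes D'$ is the restriction of the Steinberg module of $Sp_4(\F_2)\cong S_6$ \cite{Stei}, so it is projective. It has no trivial quotient, so all of its homology vanishes. Thus $H_*(G;D\otimes L')\cong H_*(G;D)$. In a point stabilizer $A_5$ of the second action, an element of order 3 acts on the first six points as a product of two 3--cycles, so it fixes no non-zero vector of $D$. The only simple $\F_2[A_5]$--module with this property is $V_0$, so $D$ restricts to $V_0$. The sequence $0\to D\otimes L'\to D\otimes M'\to D\to 0$ now gives an exact sequence
$$H_2(A_5;V_0)\to H_2(G;D)\to H_1(G;D)\to H_1(A_5;V_0)\to H_1(G;D)\to 0.$$
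The first term is zero, and the last three non-zero terms have dimensions $1,2,1$. So $H_2(G;D)=0$, and we take $V=D$.
\end{proof}

So far the obstruction has been in positive characteristic. By using an idempotent ideal of infinite index we can place it in characteristic zero, and control the integral homology as well.

\begin{thm}\label{acyclic}
Let $G$ be the double cover of $A_{11}$. There is a countable 3--complex $X$ with fundamental group $G$, satisfying D(2), such that both $X$ and a connected 11--fold cover of $X$ have the integral homology of a point. This complex is not homotopy equivalent to any 2--complex.
\end{thm}

\begin{proof}
Let $M=\Z^{11}$ be the permutation module and $L\subset M$ the submodule of vectors with sum zero. Let $G_1$ and $G_2$ be the pointwise stabilizers in $G$ of one point and of two points. They are the double covers of $A_{10}$ and $A_9$. The Schur multiplier of $A_n$ has order two for $n\geq 8$. So $G$, $G_1$ and $G_2$ all have vanishing integral homology in degrees 1 and 2.

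\medskip
\emph{Step 1: $H_i(G;M)=H_i(G;L)=0$ for $i=1,2$.} For $M$ this is Shapiro's lemma. For $L$ it follows from the sequence $0\to L\to M\to\Z\to 0$, once we know that $H_3(G_1;\Z)\to H_3(G;\Z)$ is onto. By transfer, the cokernel of this map is killed by 11. The 11--part of $H_3(G;\Z)$ is the image of $H_3(C;\Z)\cong\Z/11$, where $C$ is a Sylow 11--subgroup. The automorphism $c\mapsto c^3$ of $C$ has odd order, so it is induced by conjugation in $G$. It acts on $H_3(C;\Z)$ as multiplication by $9$, while conjugation acts trivially on $H_3(G;\Z)$. So the 11--part is zero, as required.

\medskip
Let $J$ be the annihilator of $M$, and regard $A=\Lambda/J$ as a ring of $11\times 11$ integer matrices.

\medskip
\emph{Step 2: $A\cong M\oplus L^9$, both as a left and as a right module.} Let $t_{ij}$ be the matrix $1-(i\,j)$. For distinct $i,j,l,m$ we have
$$t_{ij}+t_{lm}=1-(i\,j)(l\,m)\in A.$$
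Any two pairs are both disjoint from some third pair. So the $t_{ij}$ all have the same class $t$ modulo the additive subgroup $A$, and $2t=0$. Also
$$t_{12}+t_{13}+t_{23}=2-(1\,2\,3)-(1\,3\,2)\in A,$$
so $3t=0$. Hence $t=0$, and the ring $A$ contains every permutation matrix.

By Birkhoff's theorem, $A$ therefore consists of all integer matrices whose row sums and column sums are all equal. Sending the matrix with columns $v_1,\dots,v_{11}$ to
$$(v_1,\ v_2-v_1,\dots,v_{10}-v_1)$$
is an isomorphism of left modules $A\to M\oplus L^9$. Transposition gives the statement for right modules, where $M$ and $L$ are made into right modules by inversion in $G$.

\medskip
\emph{Step 3: $J$ is idempotent.} As $A$ is free over $\Z$, we have \cite[III.2]{Brow}
$$J/J^2\cong\Tor_1^\Lambda(A,A)\cong H_1(G;A\otimes_\Z A).$$
By Step 2 it is enough to show that $H_1(G;-)$ vanishes on $M\otimes M$, $M\otimes L$ and $L\otimes L$. The first of these is $\Z[G/G_1]\oplus\Z[G/G_2]$, and $G_1$ and $G_2$ are perfect. The other two cases follow in turn from Step 1 and the exact sequences
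\begin{gather*}
H_2(G;M)\to H_1(G;M\otimes L)\to H_1(G;M\otimes M),\\
H_2(G;L)\to H_1(G;L\otimes L)\to H_1(G;M\otimes L).
\end{gather*}

\medskip
\emph{Step 4: the complex.} By Steps 1 and 2 we have $H_1(G;A)=H_2(G;A)=0$. Also $J$ annihilates $\Z=M/L$. So reducing (\ref{relation}) modulo $J$ gives an exact sequence
$$0\to\bar N\to A^d\to A\to\Z\to 0.$$
By Step 2, $M$ and $L$ are projective over $A$, so $\Z$ has projective dimension at most 1 over $A$. Hence $\bar N$ is projective over $A$.

Choose a surjection $\pi\colon F\to N$ with $F$ finitely generated and free. Then $\bar\pi$ splits. Apply Lemma \ref{lift}, with $e$ the projection along $\ker\bar\pi$ onto a complement. We obtain a surjection $P\to N$ which is an isomorphism modulo $J$. Let $X=\K_\varepsilon^+$ be the corresponding complex. By Lemma \ref{plus}, $H_2(X;W)\cong H_2(G;W)$ for every $A$--module $W$.

Taking $W=\Z$ and $W=M$, we see that $X$ and its cover corresponding to $G_1$ both have $H_2=0$. Their fundamental groups are perfect, and they have $H_3=0$ because $\partial_3$ is split injective. So both are acyclic. Finally $H_2(X;M\otimes\Q)=0$, and $G$ acts non-trivially on $M\otimes\Q$. By Theorem \ref{obstruction}, $X$ is not homotopy equivalent to a 2--complex.
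\end{proof}

We end with the limits of the method. They follow from two theorems of Swan. First, a finitely generated projective $\Lambda$--module becomes free over $k[G]$ for every field $k$, with rank independent of $k$ \cite{Swan60}. Second, if $G$ is solvable then every projective $\Lambda$--module is finitely generated or free \cite{Swan63}.

\begin{prop}\label{limits}
Let $X$ satisfy D(2) and have finite fundamental group $G$. Suppose that $X$ is finitely dominated, or that $G$ is solvable. Then $H_2(X;V)\neq 0$ for every field $k$ and every finite dimensional $k[G]$--module $V$ on which $G$ acts non-trivially.
\end{prop}

\begin{proof}
Up to homotopy we may assume that $X$ has one 0--cell and a finite number $d$ of 1--cells. Condition D(2) implies that $P=C_2(X)/\im\partial_3$ is projective. The complex $P\to\Lambda^d\to\Lambda$ computes the homology of $X$ with any coefficients. If $P$ is free of infinite rank, then $H_2(X;V)$ is infinite dimensional.

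Otherwise either hypothesis implies that $P$ is finitely generated, say of rank $m$. Rational coefficients show that $1-d+m\geq 1$. Hence
$$\dim H_2(X;V)\;\geq\;(1-d+m)\dim V-\dim H_0(X;V)\;>\;0.\qedhere$$
\end{proof}

So $A_5$ is the smallest group over which Theorem \ref{obstruction} can detect a counterexample, and none of our counterexamples is finitely dominated. Since the finite form of the problem has a positive answer over $A_5$ \cite{Hamb}, the two forms of the D(2) problem have different answers over the same finite group.

\end{document}
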